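\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{rmk}{Remark}

\newcommand{\udg}{\operatorname{udg}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\title{Constructing 5-chromatic unit distance graphs\\ of large girth on two-dimensional spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Voronov, Neopryatnaya and Dergachev found 5-chromatic unit distance graphs on the two-dimensional spheres of radii $\cos\frac{\pi}{10}$ and $\cos\frac{3\pi}{10}$. Both graphs contain many triangles. We prove that each of these spheres carries 5-chromatic faithful unit distance graphs of arbitrarily large girth and bounded degree. More generally, for every $n\geq 2$ and every $r>1/2$, the chromatic number of the sphere $S^n(r)$ is attained on such graphs. We also show that every sufficiently large two-dimensional sphere needs six colors if the color classes are measurable.
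\end{abstract}

\section{Introduction}

The Hadwiger--Nelson problem \cite{Soifer} has a version for every set $X\subseteq\R^d$. Join two points of $X$ whenever their Euclidean distance is 1, and let $\chi(X)$ be the chromatic number of the resulting graph. Its induced subgraph on a set $V$ is denoted by $\udg(V)$ and is called a \emph{faithful} unit distance graph \cite{Alon}. If $\chi(X)$ is finite, then it equals $\chi(\udg(V))$ for some finite $V\subseteq X$, by the de Bruijn--Erd\H{o}s theorem \cite{deBruijn}. We ask how sparse this graph can be when $X$ is the sphere $S^n(r)\subset\R^{n+1}$ of radius $r$.

Let us recall the known lower bounds. For the plane, A.~de~Grey \cite{deGrey} proved that five colors are necessary, and a recent preprint of OpenAI \cite{OpenAI} gives
\[
\chi(\R^2)\geq 6 .
\]
For spheres, D.~Cherkashin and V.~Voronov \cite{CV1,CV2} proved that
\[
\chi(S^n(r))\geq n+2,\qquad n\geq 2,\quad r>1/2,
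\]
and A.~M.~Raigorodskii \cite{Rai} showed that $\chi(S^n(r))$ grows exponentially in $n$ for each fixed $r>1/2$.

V.~Voronov, A.~Neopryatnaya and E.~Dergachev \cite{VND} showed by computer that
\begin{equation}\label{radii}
\chi(S^2(r_1))\geq 5,\quad \chi(S^2(r_2))\geq 5,\qquad r_1=\cos\frac{\pi}{10},\quad r_2=\cos\frac{3\pi}{10}.
\end{equation}
Their graphs have 372 and 972 vertices and are built around the icosahedron and the great icosahedron. We know of no other radius for which five colors have been shown to be necessary. More is known about the measurable chromatic number $\chi_m$, for which the color classes must be Lebesgue measurable (Table~\ref{known}).

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
$r$ & Estimate for $S^2(r)$ & Source\\
\hline
$r>1/2$ & $\chi\geq4$ & \cite{Simmons,CV1}\\
\hline
$1/2<r\leq 0.563\ldots$ or $r=\sqrt2/2$ & $\chi=4$ & \cite{Simmons,CV2}\\
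\hline
$r=r_1,\ r_2$ & $\chi\geq5$ & \cite{VND}\\
\hline
$r>\sqrt3/3$, outside a countable set & $\chi_m\geq5$ & \cite{Malen}\\
\hline
\end{tabular}
\caption{Previous lower bounds for two-dimensional spheres.}
\label{known}
\end{table}

In Euclidean spaces it is now understood that no particular small subgraph is needed for such bounds. P.~O'Donnell \cite{ODonnell} constructed 4-chromatic unit distance graphs of arbitrarily large girth in the plane. The paper \cite{VND} gave 5-chromatic graphs in the plane without the Moser spindle; see \cite{HP} for smaller examples. M.~Buci\'c and J.~Davies \cite{BD} obtained unit distance graphs in $\R^d$ with large girth and exponential chromatic number. Finally, I.~Tomon \cite[Theorem~1.3]{Tomon} proved that $\chi(\R^d)$ itself is attained on faithful graphs of arbitrarily large girth for every $d\geq2$. This is the closest earlier result to ours.

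Is the same true on a sphere of prescribed radius and dimension? In $\R^d$ one can produce many overlapping copies of a graph by taking Minkowski sums, and the sphere has no such operation. To our knowledge, even a triangle-free 5-chromatic unit distance graph was not known on any two-dimensional sphere.

We answer the question positively for all $n\geq2$ and all $r>1/2$ (Theorem~\ref{general}). In addition, the degrees of our graphs stay bounded as the girth grows. In particular, the bounds \eqref{radii} are witnessed by faithful graphs that look like a tree in a ball of any prescribed radius (Theorem~\ref{five}).

One would also like to extend \eqref{radii} to all large radii. For arbitrary colorings we have not achieved this. For measurable colorings we prove it with six colors in place of five (Theorem~\ref{meas}).

\section{Monochromatic edges and common neighbors}

In Sections 2--5 we fix $n\geq2$ and $r>1/2$, and put $t=r^2-\frac12$. Points $x,y\in S^n(r)$ are adjacent exactly when $\langle x,y\rangle=t$. Since $2r>1$, adjacent points are never antipodal.

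For a finite graph $G$, denote its maximum degree by $\Delta(G)$. Let $b_k(G)$ be the least number of monochromatic edges over all colorings of $V(G)$, proper or not, with $k$ colors. Thus $\chi(G)>k$ if and only if $b_k(G)\geq1$. If $G$ contains $s$ edge-disjoint copies of a graph $G_0$, then
\begin{equation}\label{copies}
b_k(G)\geq s\,b_k(G_0).
\end{equation}

Call a faithful graph on $S^n(r)$ \emph{$c$-thin} if any two distinct vertices have at most $c$ common neighbors, and antipodal vertices have none.

\begin{prop}\label{thin}
Every finite faithful graph on $S^n(r)$ has an induced subgraph with the same chromatic number that is $c$-thin for some $c\geq4$.
\end{prop}

\begin{proof}
Only the condition on antipodal vertices needs attention. If $t\neq0$, then $x$ and $-x$ have no common neighbor on the sphere. If $t=0$, they have the same neighbors, so we can delete one vertex from each antipodal pair without changing the chromatic number.
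\end{proof}

We shall make $b_k(G)/|V(G)|$ arbitrarily large while keeping it comparable to $\Delta(G)$, and then pass to a random induced subgraph.

\section{Gluing distance graphs by vertices}

Write $\R^{n+1}=\C\times\R^{n-1}$ and $x=(w(x),z(x))$, so that
\[
\langle x,y\rangle=\operatorname{Re}\bigl(w(x)\overline{w(y)}\bigr)+\langle z(x),z(y)\rangle .
\]
For $|\zeta|=1$ the maps $(w,z)\mapsto(\zeta w,z)$ and $(w,z)\mapsto(\zeta\overline w,z)$ are isometries of the sphere. When $n=2$, they are the rotations about the polar axis and the reflections in meridian planes.

Commuting rotations about one axis were used by Erd\H{o}s, Hickerson and Pach \cite{EHP}, and by Swanepoel and Valtr \cite{SV}, to create many unit distances on a sphere. We use them together with the reflections. A point and its mirror image lie on the same parallel, so a rotation brings them together. In this way every vertex can be placed in two copies of a given graph.

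Let $G=\udg(V)$, where $V\subset S^n(r)$ is finite. Let $L$ be the set of lines through the origin that meet $V$, and let $e_v\in\Z^L$ be the basis vector corresponding to the line through $v$. Then $e_u=e_v$ if and only if $u=\pm v$. In particular, $e_u\neq e_v$ for adjacent $u,v$.

Define an abstract graph $\widetilde G$ on $V\times\Z^L$ by
\begin{equation}\label{double}
(u,m)\sim(v,m')\iff uv\in E(G)\ \text{ and }\ \bigl(m=m'\ \text{ or }\ m+e_u=m'+e_v\bigr).
\end{equation}
For each $m\in\Z^L$, the two sets
\[
\{(v,m):v\in V\},\qquad \{(v,m-e_v):v\in V\}
\]
span copies of $G$. We call them the \emph{direct} and the \emph{mirror} copy with index $m$. An edge satisfies exactly one of the alternatives in \eqref{double}, so it lies in exactly one of these copies.

We now embed $\widetilde G$ in the sphere. For $\rho\in SO(n+1)$ put $w_v=w(\rho v)$ and $z_v=z(\rho v)$. The set $\Omega$ of those $\rho$ for which all $w_v$ are nonzero is dense and has full Haar measure. On $\Omega$ the unit complex number $q_v=w_v/\overline{w_v}$ depends only on the line through $v$. Hence there is a homomorphism $m\mapsto q^m$ from $\Z^L$ to the unit circle with $q^{e_v}=q_v$. Put
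\[
P(v,m)=(q^m w_v,\,z_v)\in S^n(r).
\]
Since
\begin{equation}\label{mirror}
P(v,m-e_v)=(q^m\overline{w_v},\,z_v),
\end{equation}
the map $P$ sends every direct copy and every mirror copy to an isometric image of $V$.

Consider the countably many relations
\[
q^m=1,\qquad z_u=z_v,\qquad z_u=-z_v,\qquad \langle P(u,m),P(v,m')\rangle=t .
\]
After clearing denominators, each is a system of polynomial equations in the entries of $\rho$. The group $SO(n+1)$ is a connected real-analytic manifold, so each relation holds either throughout $\Omega$ or on a set of measure zero. Therefore we can choose $\rho\in\Omega$ at which a relation holds only if it holds throughout $\Omega$. Call such a rotation \emph{generic}.

\begin{prop}\label{generic}
For a generic $\rho$ the following statements hold.
\begin{enumerate}
\item[(i)] If $q^m=1$, then $m=0$.
\item[(ii)] The map $P$ is injective. If $P(u,m)=-P(v,m')$, then $u=-v$.
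\item[(iii)] The points $P(u,m)$ and $P(v,m')$ are at distance 1 if and only if $(u,m)\sim(v,m')$ in $\widetilde G$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By genericity, $q^m=1$ throughout $\Omega$. Fix $u\in V$, and let $m_u$ be the coordinate of $m$ at the line through $u$. Choose a nonzero vector in $u^\perp$ that is not orthogonal to any $v\in V\setminus\{\pm u\}$. Since $n\geq2$, this vector lies in a two-dimensional subspace of $u^\perp$. Let $\rho_0\in SO(n+1)$ take that subspace to $\C\times\{0\}$. At $\rho_0$ we have $w_u=0$ and $w_v\neq0$ for $v\neq\pm u$.

Given $\zeta\in\C$ with $|\zeta|=1$, follow $\rho_0$ by the rotation through an angle $s$ in the plane spanned by the orthogonal vectors $\rho_0u$ and $(\zeta,0)$. For small $s>0$ the result lies in $\Omega$, and it has $w_u=\zeta r\sin s$ and $q_u=\zeta^2$. As $s\to0$, the numbers $q_v$ with $v\neq\pm u$ tend to their values at $\rho_0$, which do not depend on $\zeta$. So $\zeta^{2m_u}$ does not depend on $\zeta$, and $m_u=0$.

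(ii) If $P(u,m)=\pm P(v,m')$, then $z_u=\pm z_v$ throughout $\Omega$. By density, $z(\rho(u\mp v))=0$ for every rotation $\rho$. Since $n-1\geq1$, this gives $u=\pm v$. In the case of the plus sign we also get $q^{m-m'}=1$, and $m=m'$ by (i).

(iii) Edges of $\widetilde G$ have length 1 by the definition of $P$ and \eqref{mirror}. Conversely, suppose that $\langle P(u,m),P(v,m')\rangle=t$, and put $a=m-m'$. Since $\langle u,v\rangle=\operatorname{Re}(w_u\overline{w_v})+\langle z_u,z_v\rangle$, genericity gives
\[
\operatorname{Re}\bigl((q^a-1)\,w_u\overline{w_v}\bigr)=t-\langle u,v\rangle\qquad\text{throughout }\Omega .
\]
The left side is at most $2r|w_u|$ in absolute value, and $|w_u|$ takes arbitrarily small values on $\Omega$. Thus $\langle u,v\rangle=t$, that is, $uv\in E(G)$.

Now the nonzero numbers $q^aw_u\overline{w_v}$ and $w_u\overline{w_v}$ have the same modulus and the same real part. They are therefore equal or conjugate, which means that $q^a=1$ or $q^a=q_v/q_u$. By (i), either $a=0$ or $a=e_v-e_u$. These are the two alternatives in \eqref{double}.
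\end{proof}

So every finite induced subgraph of $\widetilde G$ is a faithful graph on the same sphere.

\begin{prop}\label{doubling}
Let $G$ be a finite $c$-thin faithful graph on $S^n(r)$, where $c\geq4$, and let $\varepsilon>0$. There is a finite $c$-thin faithful graph $G'$ on $S^n(r)$ such that $\chi(G')=\chi(G)$, $\Delta(G')\leq2\Delta(G)$, and
\[
\frac{b_k(G')}{|V(G')|}\geq(2-\varepsilon)\frac{b_k(G)}{|V(G)|}\qquad\text{for every }k\geq1.
\]
\end{prop}

\begin{proof}
Let $G'$ be the subgraph of $\widetilde G$ induced on $V\times\{1,\dots,M\}^L$, embedded by Proposition~\ref{generic}. It contains $G$, and the projection $(v,m)\mapsto v$ is a homomorphism onto $G$. Hence $\chi(G')=\chi(G)$. The degree bound follows from \eqref{double}.

The graph $G'$ has $M^{|L|}|V|$ vertices. It contains $M^{|L|}$ direct copies, as well as the $(M-1)^{|L|}$ mirror copies with indices in $\{2,\dots,M\}^L$. By \eqref{copies}, the required inequality holds for large $M$.

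It remains to check that $G'$ is $c$-thin. Let $(u,m)$ and $(u',m')$ be distinct vertices. A common neighbor $(v,m'')$ projects to a common neighbor $v$ of $u$ and $u'$. So there is none when $u'=-u$. By Proposition~\ref{generic}(ii), this covers all antipodal pairs in $G'$.

Assume that $u'\neq-u$, and put $a=m-m'$. We have
\[
m''\in\{m,\ m+e_u-e_v\}\cap\{m',\ m'+e_{u'}-e_v\},
\]
which gives four possibilities:
\[
(1)\ a=0;\qquad (2)\ a=e_{u'}-e_u;\qquad (3)\ a=e_{u'}-e_v;\qquad (4)\ a=e_v-e_u.
\]
In each of them $v$ determines $m''$.

Suppose that (1) or (2) holds. Then $u\neq u'$, since the two vertices are distinct. Hence $e_u\neq e_{u'}$, and only one of (1), (2) holds. Neither (3) nor (4) can hold, because $e_v\notin\{e_u,e_{u'}\}$. So each common neighbor of $u$ and $u'$ in $G$ gives at most one common neighbor in $G'$, and there are at most $c$ in total.

Otherwise only (3) and (4) are available. Each of them determines $e_v$ and so leaves at most two choices of $v$. This gives at most $4\leq c$ common neighbors.
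\end{proof}

\section{Removing short cycles}

This section concerns abstract graphs. Random sampling followed by deletion goes back to Erd\H{o}s \cite{Erdos}, and it was applied to the edges of geometric graphs in \cite{BD}. We sample vertices, since the result must remain faithful. To control the colorings of the sample we use a standard form of the container argument of Kleitman and Winston \cite{KW}.

Let $\Gamma$ be a graph on $N$ vertices, and let $d>0$. For an independent set $F$, let $Y(F)$ be the set of vertices with no neighbor in $F$. Let $C(F)$ be the set of vertices of $Y(F)$ with fewer than $d$ neighbors in $Y(F)$. Then $F\subseteq C(F)$, and $C(F)$ spans at most $dN/2$ edges.

\begin{prop}\label{container}
Every independent set $I$ has a subset $F$ such that $|F|\leq N/d$ and $I\subseteq C(F)$.
\end{prop}

\begin{proof}
Start with $F=\varnothing$. While some vertex of $I$ has at least $d$ neighbors in $Y(F)$, add it to $F$. Each step removes at least $d$ vertices from $Y(F)$, so there are at most $N/d$ steps. Since $I$ is independent, $I\subseteq Y(F)$ throughout. When the process stops, $I\subseteq C(F)$.
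\end{proof}

\begin{prop}\label{sparse}
For every $k\geq1$ and $0<\delta\leq1$ there is $D=D(k,\delta)$ with the following property. Let $c\geq1$ and $g\geq3$, and let $\Delta$ be sufficiently large in terms of $k,\delta,c,g$. Suppose that $\Gamma$ is a graph on $N\geq1$ vertices in which any two distinct vertices have at most $c$ common neighbors, and that
\[
\Delta(\Gamma)\leq\Delta,\qquad b_k(\Gamma)\geq\delta\Delta N .
\]
Then $\Gamma$ has an induced subgraph $H$ of girth greater than $g$ with $\Delta(H)\leq D$ and $\chi(H)>k$.
\end{prop}

\begin{proof}
Put $B=k^2/\delta$, and choose $A=A(k,\delta)\geq1$ so that
\begin{equation}\label{choiceA}
\frac{\delta A}{16}-B\ln A-2^k\geq\frac1\delta .
\end{equation}
We prove the statement with $D=16A/\delta$ for all $\Delta\geq16cgA^g/\delta$. Put
\[
d=\frac{\delta\Delta}{k},\qquad \lambda=\frac N\Delta,\qquad p=\frac A\Delta .
\]
Note that $p\leq1$. Also $\lambda\geq2\delta$, because $\delta\Delta N\leq|E(\Gamma)|\leq N^2/2$. Let $R$ be a random set containing each vertex independently with probability $p$.

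\medskip
\emph{Colorings.} Consider the tuples $\mathbf F=(F_1,\dots,F_k)$ of independent sets with $|F_j|\leq N/d$ for all $j$. Put
\[
U(\mathbf F)=V(\Gamma)\setminus\bigl(C(F_1)\cup\dots\cup C(F_k)\bigr).
\]
Give each vertex outside $U(\mathbf F)$ a color $j$ for which it lies in $C(F_j)$, and color $U(\mathbf F)$ arbitrarily. Counting monochromatic edges, we get
\[
\delta\Delta N\leq b_k(\Gamma)\leq\frac{kdN}{2}+\Delta|U(\mathbf F)|,
\]
so $|U(\mathbf F)|\geq\delta N/2$.

Call $\mathbf F$ \emph{bad} if $F_1\cup\dots\cup F_k\subseteq R$ and $|R\cap U(\mathbf F)|\leq\delta A\lambda/4$. These two events are independent, since $U(\mathbf F)$ is disjoint from every $F_j$. The variable $|R\cap U(\mathbf F)|$ is binomial with mean at least $\delta A\lambda/2$. By Chernoff's inequality, the second event has probability at most $e^{-\delta A\lambda/16}$.

The union $F_1\cup\dots\cup F_k$ has some size $s\leq kN/d=B\lambda$, and a given set of size $s$ is the union of at most $2^{ks}$ tuples. Hence the probabilities of the first event sum to at most
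\[
\sum_{s\leq B\lambda}\binom Ns(2^kp)^s\leq A^{B\lambda}\sum_{s=0}^{N}\binom Ns\Bigl(\frac{2^k}{\Delta}\Bigr)^s\leq e^{\lambda(B\ln A+2^k)} .
\]
By \eqref{choiceA}, a bad tuple exists with probability at most $e^{-\lambda/\delta}\leq e^{-2}$.

\medskip
\emph{Cycles and degrees.} Let $Z$ consist of the vertices of $R$ that have more than $D$ neighbors in $R$ or lie on a cycle of length at most $g$ in $\Gamma[R]$.

Given that a vertex belongs to $R$, it has more than $D$ neighbors in $R$ with probability at most $A/D$, by Markov's inequality. A vertex $v$ lies on at most $c\Delta^{\ell-2}$ cycles of length $\ell$ in $\Gamma$. Indeed, such a cycle consists of a path with $\ell-2$ edges starting at $v$ and a common neighbor of the two ends of this path. Therefore
\[
\mathbb E|Z|\leq pN\Bigl(\frac AD+\sum_{\ell=3}^g c\Delta^{\ell-2}p^{\ell-1}\Bigr)\leq A\lambda\Bigl(\frac AD+\frac{cgA^g}{\Delta}\Bigr)\leq\frac{\delta A\lambda}{8}.
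\]
So $|Z|\leq\delta A\lambda/4$ with probability at least $1/2$.

\medskip
Since $e^{-2}<1/2$, we can fix $R$ with $|Z|\leq\delta A\lambda/4$ and with no bad tuple. The graph $H=\Gamma[R\setminus Z]$ has the required girth and degrees. Suppose that it has a proper coloring with classes $I_1,\dots,I_k$. Proposition~\ref{container} gives a tuple $\mathbf F$ with $F_j\subseteq I_j\subseteq C(F_j)$ for all $j$. Then $R\cap U(\mathbf F)\subseteq Z$, so $\mathbf F$ is bad. This contradiction shows that $\chi(H)>k$.
\end{proof}

\section{Graphs of large girth on the sphere}

We can now combine the two constructions.

\begin{thm}\label{general}
Let $n\geq2$ and $r>1/2$, and let $G$ be a finite faithful unit distance graph on $S^n(r)$. There is a constant $D$ such that for every $g\geq3$ there is a finite set $W\subset S^n(r)$ for which $H=\udg(W)$ satisfies
\[
\chi(H)=\chi(G),\qquad \operatorname{girth}(H)>g,\qquad \Delta(H)\leq D .
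\]
In particular, $\chi(S^n(r))$ is attained on finite faithful graphs of arbitrarily large girth and bounded degree.
\end{thm}

\begin{proof}
We may assume that $k=\chi(G)-1\geq1$. By Proposition~\ref{thin}, we may also assume that $G$ is $c$-thin for some $c\geq4$. Put $G_0=G$, and obtain $G_j$ from $G_{j-1}$ by Proposition~\ref{doubling} with $\varepsilon=2^{-j}$. Every $G_s$ is a finite $c$-thin faithful graph on $S^n(r)$ with $\chi(G_s)=k+1$. Since $b_k(G)\geq1$, we have
\[
\Delta(G_s)\leq2^s\Delta(G),\qquad
\frac{b_k(G_s)}{|V(G_s)|}\geq\frac{2^s}{|V(G)|}\prod_{j=1}^s(1-2^{-j-1})\geq\frac{2^{s-1}}{|V(G)|}.
\]
Thus $G_s$ satisfies the hypotheses of Proposition~\ref{sparse} with
\[
\Delta=2^s\Delta(G),\qquad \delta=\frac1{2|V(G)|\Delta(G)},
\]
once $s$ is large enough. Neither $k$ nor $\delta$ depends on $g$ or $s$, so the same is true of $D=D(k,\delta)$. The resulting graph $H$ is an induced subgraph of $G_s$. Hence it is faithful, and $k<\chi(H)\leq\chi(G_s)=k+1$.

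Finally, $\chi(S^n(r))$ is finite, since the sphere splits into finitely many sets of diameter less than 1. So the last assertion follows from the de Bruijn--Erd\H{o}s theorem.
\end{proof}

If $\chi(S^n(r))\geq k$, then deleting vertices from a suitable finite faithful graph gives one with chromatic number exactly $k$. Applying Theorem~\ref{general} to the bounds \eqref{radii}, proved in \cite[Theorem~1]{VND}, we obtain the following strengthening of that theorem.

\begin{thm}\label{five}
There is an absolute constant $D$ such that, for every $g\geq3$, each of the spheres
\[
S^2\Bigl(\cos\frac{\pi}{10}\Bigr),\qquad S^2\Bigl(\cos\frac{3\pi}{10}\Bigr)
\]
contains a finite faithful unit distance graph with chromatic number 5, girth greater than $g$ and maximum degree at most $D$.
\end{thm}

In the same way, the bound of \cite{CV1,CV2} gives a spherical version of O'Donnell's theorem.

\begin{cor}
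For every $n\geq2$ and $r>1/2$, the sphere $S^n(r)$ contains finite faithful unit distance graphs with chromatic number $n+2$ and arbitrarily large girth.
\end{cor}

\begin{rmk}
The range in Theorem~\ref{general} is the full nontrivial one. For $r\leq1/2$ the unit distance graph of the sphere has no cycles. For $n=1$ the conclusion can fail: the graph of the circle $S^1(\sqrt3/3)$ is a disjoint union of triangles, and its triangle-free subgraphs are bipartite.
\end{rmk}

\section{Measurable colorings of large spheres}

A graph in the plane can be placed on a large sphere with small errors in the edge lengths. We show that a measurable coloring hardly notices these errors. The Fourier-analytic principle behind this is familiar from Bourgain's work on distances in sets of positive density \cite{Bourgain}.

Equip $S^2(r)$ with normalized area $\mu$. Let $T_\theta f(x)$ be the mean of $f$ over the circle at angular distance $\theta$ from $x$. By the Funk--Hecke formula, $T_\theta$ multiplies the spherical harmonics of degree $\ell$ by $P_\ell(\cos\theta)$, where $P_\ell$ is the Legendre polynomial.

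\begin{prop}\label{operators}
For $0<\theta\leq\theta'\leq\pi/2$, the operator norm on $L^2(\mu)$ satisfies
\[
\|T_{\theta'}-T_\theta\|\leq2\Bigl(\frac{\theta'-\theta}{\theta}\Bigr)^{1/3}.
\]
\end{prop}

\begin{proof}
The two operators agree on constants, so let $\ell\geq1$. The function $P_\ell(\cos\varphi)$ is a trigonometric polynomial of degree $\ell$ bounded by 1. By Bernstein's inequality, its derivative is bounded by $\ell$. Moreover, by \cite[Theorem~7.3.3]{Szego},
\[
|P_\ell(\cos\varphi)|\leq\sqrt{\frac{2}{\pi\ell\sin\varphi}}\leq\frac1{\sqrt{\ell\varphi}},\qquad 0<\varphi\leq\frac\pi2 .
\]
Hence
\[
|P_\ell(\cos\theta')-P_\ell(\cos\theta)|\leq\min\Bigl\{\ell(\theta'-\theta),\frac2{\sqrt{\ell\theta}}\Bigr\}
\leq\bigl(\ell(\theta'-\theta)\bigr)^{1/3}\Bigl(\frac2{\sqrt{\ell\theta}}\Bigr)^{2/3}.
\]
The right side does not depend on $\ell$ and is at most the stated bound.
\end{proof}

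The second inequality in the next theorem is the main result of \cite{OpenAI}.

\begin{thm}\label{meas}
There is $r_0$ such that
\[
\chi_m(S^2(r))\geq\chi(\R^2)\geq6\qquad\text{for every }r\geq r_0 .
\]
\end{thm}

\begin{proof}
Fix a finite unit distance graph $G$ in the plane with $\chi(G)=\chi(\R^2)=k+1$. For large $r$, send each vertex $v$ to the point $v^*=(v,\sqrt{r^2-|v|^2})$ of $S^2(r)$. The heights of these points differ by $O(1/r)$, where the implied constants depend only on $G$. So for each edge $uv$ the distance $|u^*-v^*|$ lies between 1 and $1+O(r^{-2})$. Let $\theta_{uv}$ be the corresponding angle, and let $\theta=2\arcsin\frac1{2r}$ be the angle of a unit chord. Then
\[
\theta\leq\theta_{uv}\leq\theta\,(1+O(r^{-2})).
\]

Suppose that the sphere has a proper coloring with measurable classes $X_1,\dots,X_k$, and let $f_j$ be the indicator of $X_j$. Then $\langle f_j,T_\theta f_j\rangle=0$ for all $j$, and $\sum_j\|f_j\|^2=1$. For a uniformly random rotation $\rho$, the points $\rho u^*$ and $\rho v^*$ have the same color with probability
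\[
\sum_{j=1}^k\langle f_j,T_{\theta_{uv}}f_j\rangle=\sum_{j=1}^k\langle f_j,(T_{\theta_{uv}}-T_\theta)f_j\rangle\leq\|T_{\theta_{uv}}-T_\theta\|=O(r^{-2/3}),
\]
by Proposition~\ref{operators}. For large $r$ these probabilities sum to less than 1 over the edges of $G$. Some rotation then gives a proper $k$-coloring of $G$, a contradiction.
\end{proof}

\section{Conclusion}

Every lower bound for the chromatic number of a sphere of dimension at least two, including any found in the future, has a faithful witness of arbitrarily large girth and bounded degree. Theorem~\ref{general} uses no computation, while Theorem~\ref{five} inherits the computer verification in \cite{VND}. Our graphs are very large, since each application of Proposition~\ref{doubling} exponentiates the number of vertices. It would be interesting to find a triangle-free 5-chromatic graph of moderate size on $S^2(r_1)$.

The main open question is whether $\chi(S^2(r))\geq5$, or even $\chi(S^2(r))\geq6$, for all large $r$. Our results do not add a new radius to \eqref{radii}. The gluing construction cannot do so on its own, because the graph it produces maps homomorphically to the initial one.

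By Theorem~\ref{meas}, a 5-coloring of a large sphere would have to be nonmeasurable. In the plane and in $\R^d$ for $d\geq4$, measurable obstructions have recently been transferred to arbitrary colorings \cite{OpenAI,Davies}. Those arguments rely on averaging over translations. The group $SO(3)$ is not amenable as a discrete group, and we do not know whether such a transfer holds for $S^2(r)$.

\end{document}
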